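\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Min}{Min}
\newcommand{\id}{\mathrm{id}}
\newcommand{\V}{\mathfrak V}
\newcommand{\T}{\mathfrak T}
\newcommand{\F}{\mathcal F}

\title{Arcs and crossings of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikonov identified the universal invariant labels of arcs, semiarcs and crossings of diagrams on a fixed surface with isotopy classes of probes. We remove the assumption that the surface is fixed, and describe the elements of a virtual link by probes in minimal thickened surfaces. The main step is a one-parameter version of Kuperberg's theorem: the motion group of a virtual knot is the mapping class group of its minimal representative. We determine exactly the links for which this holds.

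We also give a topological description of the fundamental biquandle. It implies that the biquandle determines a virtual knot up to the reversed mirror image.
\end{abstract}

\section{Introduction}

A virtual link has a combinatorial definition and a topological one. It is a Gauss diagram considered up to Reidemeister moves~\cite{Ka}, and it is a link in a thickened surface $F\times I$ considered up to stabilization~\cite{KK,CKS}. Kuperberg~\cite{Ku} proved that every virtual link has a unique minimal representative.

Many invariants are built from labels on the elements of a diagram. Nikonov~\cite{N} distinguishes two kinds of labels. An \emph{invariant} takes values in a fixed set. An \emph{$h$-coinvariant} takes values in a set which is transported along sequences of moves, in a way that depends only on the homotopy class of the sequence. His main theorem says that, on a fixed surface, the universal $h$-coinvariant of an element is the isotopy class of its probe, a vertical segment through the element. The universal invariant is the orbit of this class under the motion group. The case of virtual knots is named in~\cite[Section 12]{N} as the original motivation and is left open there.

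Two things change when the surface can vary. Stabilization creates elements which cannot be seen in the minimal surface. Also, a closed sequence of moves can pass through surfaces of higher genus, and such sequences could produce new motions or identify old ones. Kuperberg's theorem does not control this, since it concerns objects and not morphisms.

Call a virtual link \emph{admissible} if it is not the split union of two nonempty links one of which is classical. All knots and all nonsplit links are admissible. Let $X$ be the minimal representative of a virtual link, and $\Mod(X)$ its mapping class group. Our main result, Theorem~\ref{thm:main}, says the following about arcs, semiarcs, crossings and midcrossings.
\begin{itemize}
\item For every virtual link, \emph{the universal invariant is the set of minimal pairs (link, probe) up to diffeomorphism.}
\item For every virtual link, \emph{Nikonov's set of probe classes in $X$ embeds in the universal virtual $h$-coinvariant.} Thus his labels lose nothing when all virtual moves are allowed.
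\item For an admissible link, \emph{the universal $h$-coinvariant is the disjoint union, over the minimal pairs $Z$, of the coset spaces of the image of $\Mod(Z)$ in $\Mod(X)$.}
\end{itemize}
Behind this is Theorem~\ref{thm:motion}: \emph{$\Mod(X)$ embeds in the virtual motion group, and is the whole group if and only if the link is admissible.} The same example that proves the ``only if'' part shows that the last item is false for the arcs of every non-admissible link.

To detect motions we use the fundamental biquandle~\cite{FJK}. Its lack of a topological description is pointed out in~\cite{Ho,IT}, and the topological biquandle of~\cite{Ho} is only a quotient of it. Theorem~\ref{thm:biquandle} presents it as a union of peripheral coset spaces in the free product of the group of $X$ and a free group. From this we get Theorem~\ref{thm:complete}: \emph{two virtual links have isomorphic biquandles if and only if they differ by replacing some split summands with their reversed mirror images.} The ``if'' part is due to Hrencecin and Kauffman~\cite{HK}. The converse settles the question of completeness of the biquandle; see~\cite{FJK,HK,FIKM} for the background.

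We use Nikonov's theorem and do not reprove it. The surgery of annuli in Section~\ref{sec:destab} is Kuperberg's, and we add the control of morphisms. The first item above is a direct extension of his theorem. For semiarcs of knots it is close to Chrisman's theorem on long knots~\cite{Ch}. Indices of crossings of minimal genus diagrams were studied in~\cite{N2}. The relation between group factorizations and the Yang--Baxter equation is due to~\cite{WX,LYZ,So}. For classical tangles, the corresponding colorings were related to flat connections in~\cite{KR,BGPR}. Biquandle colorings of classical links were reduced to quandle colorings in~\cite{IT}.

The paper is organized as follows. Section~\ref{sec:diagram} defines the category of virtual diagrams. Section~\ref{sec:destab} compares different ways of destabilizing a link. Section~\ref{sec:biq} is devoted to the biquandle, Section~\ref{sec:motion} to the motion group, and Section~\ref{sec:elements} to the main theorem. The last section lists what remains open.

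\section{Diagram}\label{sec:diagram}

Manifolds are smooth, compact and oriented, and links are nonempty oriented submanifolds. Embeddings and diffeomorphisms preserve orientations unless we say otherwise. A surface can be disconnected and can have boundary, but each component of a surface carrying a diagram must meet the diagram. We add and remove boundary collars without comment.

\subsection{Diagram categories}

Let $\mathfrak D_h(F)$ be the homotopy category of link diagrams in a surface $F$~\cite[Section 2.3]{N}. Its morphisms are sequences of isotopies and Reidemeister moves. They are taken modulo cancellation of inverse moves, commutation of distant moves, and the relations given by singularities of codimension $2$. This category is equivalent to the fundamental groupoid of the space of links in $F\times I$. We identify a diagram with its lift to $F\times I$.

\begin{definition}
The \emph{homotopy category of virtual diagrams} $\V$ is the groupoid whose objects are pairs $(F,D)$, where $D$ is a diagram in $F$. It is generated by the groupoids $\mathfrak D_h(F)$ and by an arrow $j\colon(F,D)\to(F',j(D))$ for each embedding $j\colon F\to F'$. The relations are:
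\begin{enumerate}
\item the arrows $j$ compose as the embeddings do;
\item $j\circ f=j_*(f)\circ j$, where $f$ is a morphism of $\mathfrak D_h(F)$ and $j_*(f)$ is its copy in $j(F)$;
\item for an isotopy of embeddings $j_t$, the arrow $j_1$ equals $j_0$ followed by the diagram isotopy $j_t(D)$.
\end{enumerate}
The automorphism group of an object is its \emph{virtual motion group}.
\end{definition}

Each object is canonically isomorphic to the regular neighborhood of its diagram, which is determined by the Gauss diagram. The connected components of $\V$ are the virtual links~\cite{KK,CKS}.

\begin{definition}
A \emph{thickened surface} is a $3$-manifold $W$ with two subsurfaces of its boundary, the \emph{bottom} and the \emph{top}, such that the triple is diffeomorphic to some $(F\times I,F\times0,F\times1)$. An embedding of thickened surfaces is \emph{regular} if it respects bottoms and tops, and the closure of the complement of its image is a thickened surface with the induced bottom and top.

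The objects of the category $\T$ are the pairs $X=(W,L)$, where $L$ is a link meeting every component of $W$. The morphisms are the isotopy classes of regular embeddings which map link onto link. The automorphism group of $X$ in $\T$ is the \emph{mapping class group} $\Mod(X)$.
\end{definition}

A \emph{spanning annulus} is a properly embedded incompressible annulus with one boundary circle in the bottom and the other in the top. We need two known facts.
\begin{itemize}
\item[(F1)] The group $\mathcal P(F)$ of diffeomorphisms of $F\times I$ fixed on $F\times0\cup\partial F\times I$ is contractible~\cite{H1,H2}; see~\cite[Section 2.2]{N}.
\item[(F2)] A spanning annulus can be made vertical by an isotopy. So can a system of disjoint proper discs, each meeting $\partial F\times I$ in two vertical arcs~\cite[Lemma 3.4]{W}. Hence cutting along such surfaces gives a thickened surface.
\end{itemize}

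\begin{proposition}\label{prop:cat}
The groupoid $\V$ is equivalent to the localization $\T[\T^{-1}]$.
\end{proposition}

\begin{proof}
Every object of $\T$ is isomorphic to the lift of a diagram, so we consider only such objects. Send $j$ to $j\times\id$. Send a path of links to the end $H_1$ of an ambient isotopy $H_t$ extending it. By the isotopy extension theorem, the class of $H_1$ depends only on the homotopy class of the path. Relations 1 and 2 are respected. For relation 3, use the isotopy $H_1H_t^{-1}(j_t\times\id)$.

For the inverse functor, note that restriction to the bottom fibers the space of regular embeddings $F\times I\to F'\times I$ over the space of embeddings $F\to F'$. By gluing the product structures of the image and of its complement, we see that the fiber over $j$ is the orbit $\mathcal P(F')/\mathcal P(\overline{F'\setminus j(F)})$ of $j\times\id$. By (F1), the section $j\mapsto j\times\id$ is a weak homotopy equivalence.

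Given a morphism $e$ of $\T$ with source $(F\times I,L)$, join some $j\times\id$ to $e$ by a path $e_t$ of regular embeddings. Assign to $e$ the arrow $j$ followed by the path $e_t(L)$. Any two choices of $e_t$ are homotopic through paths of the same kind, so by relation 3 they give the same result. The result is unchanged by an isotopy of $e$ as a map of pairs. It respects composition by relations 1 and 2. The two functors are inverse to each other on generators.
\end{proof}

\subsection{Diagram elements}

Let $\F$ be one of the functors $\mathcal A$, $\mathcal{SA}$, $\mathcal C$, $\mathcal{MC}$ of arcs, semiarcs, crossings and midcrossings. Under a Reidemeister move, two elements \emph{correspond} if they share a point outside the disc of the move. A midcrossing is a crossing which, in addition, survives when a third strand passes over it or under it. Isotopies and embeddings induce bijections of elements.

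\begin{definition}
An \emph{$h$-coinvariant} of $\F$ on $\V$ is a functor $\mathcal G\colon\V\to Set$ with maps $h\colon\F(D)\to\mathcal G(F,D)$, such that $h(x')=\mathcal G(f)h(x)$ whenever $x'$ corresponds to $x$ under a generator $f$. It is an \emph{invariant} if all the maps $\mathcal G(f)$ are identities. It is \emph{universal} if every other one of the same kind factors through it uniquely.
\end{definition}

The same definition applies to $\mathfrak D_h(F)$. A \emph{probe} in $X=(W,L)$ is an embedded arc, nowhere tangent to $L$, of one of the following types.
\begin{itemize}
\item For $\mathcal A$, it joins $L$ to the top and its interior misses $L$.
\item For $\mathcal{SA}$, it joins the bottom to the top, is unknotted, and meets $L$ once.
\item For $\mathcal C$, it joins the bottom to the top, is unknotted, and meets $L$ twice. Its middle segment is framed.
\item For $\mathcal{MC}$, it is oriented and framed, and meets $L$ exactly in its ends.
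\end{itemize}
Framings are tangent to $L$ at the ends. ``Unknotted'' means that the exterior of the arc in $W$ is a thickened surface. Let $\mathscr F(X)$ be the set of isotopy classes of probes of type $\F$. An element $x$ of a diagram has a vertical probe $\gamma_x$.

\begin{theorem}[{\cite[Sections 3, 5, 6, 7]{N}}]\label{thm:N}
For a fixed surface $F$, the functor $\mathscr F$ with the map $x\mapsto\gamma_x$ is the universal $h$-coinvariant of $\F$ on $\mathfrak D_h(F)$.
\end{theorem}

For a disconnected surface, the theorem is applied to each component.

\begin{definition}
A \emph{decorated link} is a triple $Z=(W,L,\gamma)$, where $\gamma$ is a probe in $|Z|=(W,L)$. Define the category $\T_\F$ and the groups $\Mod(Z)$ as before, using embeddings which also map probe onto probe. Let $\V_\F$ be the localization of $\T_\F$. Objects which are isomorphic in $\V_\F$ are called \emph{equivalent}.

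Let $\mathscr F^v(X)$ be the set of pairs $(Z,f)$, where $f\colon|Z|\to X$ is a morphism of $\V$, modulo the relation
\[
(Z,f'\circ|w|)\sim(Z',f')\qquad\text{for } w\colon Z\to Z' \text{ in }\V_\F .
\]
\end{definition}

An isotopy of a probe extends to an ambient isotopy preserving the link. So $\gamma\mapsto((X,\gamma),\id)$ is a well-defined map $\mathscr F(X)\to\mathscr F^v(X)$.

\begin{proposition}\label{prop:formal}
The functor $\mathscr F^v$ is the universal $h$-coinvariant of $\F$ on $\V$. The universal invariant is the set of equivalence classes of decorated links.
\end{proposition}

\begin{proof}
The maps $\mathscr F(X)\to\mathscr F^v(X)$ are natural on $\T$, so vertical probes make $\mathscr F^v$ an $h$-coinvariant. Let $(\mathcal G,h)$ be another one. By Theorem~\ref{thm:N}, on each surface $h$ extends uniquely to a natural transformation $\tilde h\colon\mathscr F\Rightarrow\mathcal G$. For an embedding $j$, the transformation $\mathcal G(j)^{-1}\tilde h\,\mathscr F(j\times\id)$ also extends $h$, so it equals $\tilde h$. Hence $\tilde h$ is natural on $\T$. The formula
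\[
((Y,\gamma),f)\mapsto\mathcal G(f)\tilde h(\gamma)
\]
is therefore well defined, and it gives the only possible factorization. If $\mathcal G$ is an invariant, this value depends only on the equivalence class of $(Y,\gamma)$.
\end{proof}

\begin{remark}
The universal $h$-coinvariant of regions on $\V$ is a single point. Indeed, any two regions merge when we remove a disc from each and attach a tube.
\end{remark}

Proposition~\ref{prop:formal} is formal. To make it useful we must find the morphisms of $\V$ and $\V_\F$.

\section{Destabilization}\label{sec:destab}

In this section the probe is allowed to be absent, so the results apply to both $\V$ and $\V_\F$.

\begin{definition}
A decorated link is \emph{split} if it is equivalent to one with a disconnected surface. It is \emph{admissible} if it is not equivalent to one whose surface is disconnected and has a planar component. It is \emph{minimal} if its surface is closed, and each component of the surface carries a nonsplit decorated link and has the least genus possible for that decorated link.
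\end{definition}

If $|Z|$ is admissible, then so is $Z$. If $|Z|$ is minimal, then so is $Z$.

For $Z$ with surface $F$, put $c(Z)=2g(F)-b_0(F)$. On an equivalence class this number is bounded below. Let $\hat Z$ be obtained from $Z$ by capping the boundary with thickened discs. A morphism $e\colon Y\to Z$ of $\T_\F$ cannot decrease the genus or increase the number of components, so $c(Y)\le c(Z)$. Equality holds exactly when the complement of $e(Y)$ in $\hat Z$ consists of thickened discs. In that case $e$ extends to a diffeomorphism $\hat Y\to\hat Z$.

Call $Z$ \emph{irreducible} if $Z=\hat Z$ and $\T_\F$ has no morphism $Y\to Z$ with $c(Y)<c(Z)$. Minimal objects are irreducible.

Let $Z=\hat Z$, and let $A$ be a spanning annulus disjoint from $L\cup\gamma$. Cut $W$ along $A$, discard the components which miss $L$, and denote the result by $Z|A$. By (F2) it is a thickened surface. An unknotted probe stays unknotted, by (F2) applied to its exterior. The core of $A$ is essential in $F$, so $c(Z|A)<c(Z)$.

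\begin{definition}
A \emph{descent} of $Z$ is a morphism of $\V_\F$ from $Z$ to an irreducible object, given by a zigzag of embeddings along which $c$ never increases.
\end{definition}

Descents exist because $c$ is bounded below.

\begin{lemma}\label{lem:descent}
Any two descents $d,d'$ of an admissible $Z$ satisfy $d'=\phi\circ d$ for some diffeomorphism $\phi$.
\end{lemma}

\begin{proof}
Call descents related in this way \emph{similar}. We use induction on $c(Z)$.

1. The initial part of a zigzag on which $c$ is constant becomes a diffeomorphism after capping. So we can assume that $Z=\hat Z$. If $Z$ is irreducible, all its descents are diffeomorphisms. Otherwise each descent has the form $d_Y\circ e^{-1}$, where $e\colon Y\to Z$ is an embedding with $c(Y)<c(Z)$, and $d_Y$ is a descent of $Y$. By induction, its similarity class $[e]$ depends only on $e$. For any embedding $e'\colon Y'\to Y$, the morphism $d_{Y'}\circ e'^{-1}$ is a descent of $Y$. Hence
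\begin{equation}\label{eq:factor}
[e\circ e']=[e].
\end{equation}
Write $[A]$ for the class of the inclusion $Z|A\to Z$.

2. We show that every $[e]$ equals some $[A]$. Choose a product structure in which $e$ is the thickening of an inclusion $F_Y\subset F$. Some complementary component $R$ is not a disc. Suppose that every simple closed curve in $R$ bounds a disc in $F$. Then $R$ is planar, has at least two boundary circles, and one of them bounds a disc outside $R$. So $F_Y$ is disconnected and has a planar component, contrary to admissibility. Thus $R$ contains a curve $a$ essential in $F$. The embedding $e$ factors through $Z|(a\times I)$, and~\eqref{eq:factor} applies.

3. It remains to prove $[A_1]=[A_2]$ for transversal spanning annuli disjoint from $L\cup\gamma$. We use induction on the number of components of $A_1\cap A_2$.

Suppose that the intersection is empty, or consists of arcs from the bottom to the top. Cutting along $A_1$ turns $A_2$ into a surface of the kind in (F2), and conversely. So cutting along both annuli, and discarding empty components, gives an object which embeds regularly in $Z|A_1$ and in $Z|A_2$. By~\eqref{eq:factor}, $[A_1]=[A_2]$.

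Otherwise choose subsurfaces $S_i\subset A_i$ by the first rule that applies.
\begin{itemize}
\item Some intersection circle is inessential. By incompressibility it is so in both annuli. Take one which is innermost in $A_1$. Let $S_1$ be the disc it bounds in $A_1$, and $S_2$ the complement of the disc it bounds in $A_2$.
\item Some arc has both ends in the top or both in the bottom. Take one which is outermost in $A_1$, and define $S_1,S_2$ in the same way with half-discs.
\item All components are essential circles. Take the one nearest to the top along $A_1$. Let $S_1\subset A_1$ join it to the top, and let $S_2\subset A_2$ join it to the bottom.
\end{itemize}
In each case $A_3=S_1\cup S_2$ is an embedded annulus from the bottom to the top, disjoint from $L\cup\gamma$. It shares a boundary circle with $A_2$, so it is incompressible. Push $S_2$ off $A_2$ towards $S_1$, and push $S_1$ off $A_1$ towards $S_2$. Then $A_3$ misses $A_2$, and meets $A_1$ in fewer components than $A_2$ does. Hence $[A_1]=[A_3]=[A_2]$.
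\end{proof}

We will also use \emph{deletion}. Mark some components of $L\cup\gamma$, delete the others, and discard the empty components of $W$. This takes regular embeddings to regular embeddings. Markings are transported bijectively along zigzags, so deletion also applies to the morphisms of the localized categories.

\begin{proposition}\label{prop:min}
\begin{enumerate}
\item Every morphism of $\V_\F$ between admissible minimal objects is given by a diffeomorphism.
\item Every decorated link is equivalent to a minimal one, which is unique up to diffeomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $e\colon Y\to Y'$ be an embedding, and let $d,d'$ be descents of $Y,Y'$. Then $de^{-1}$ is a descent of $Y'$, so $d'ed^{-1}$ is a diffeomorphism by Lemma~\ref{lem:descent}. Now write the given morphism as a zigzag and choose a descent at each vertex, taking the identities at the two ends.

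2. For existence, split as far as possible and minimize the genus of each summand. Let $Z,Z'$ be minimal and equivalent. By deletion, the part of $Z$ in one component of its surface is equivalent to the corresponding part of $Z'$. It is nonsplit, so that part of $Z'$ lies in one component. By symmetry, the equivalence matches the components of the two surfaces. Nonsplit objects are admissible, so statement 1 applies to each matched pair.
\end{proof}

\section{Colorings of semiarcs: Biquandle}\label{sec:biq}

\subsection{Factorized quandles}

A \emph{biquandle} is a set $B$ with operations $\circ,\ast$ satisfying the following axioms, in which $x'=x\circ y$ and $y'=y\ast x$:
\begin{itemize}
\item[(B1)] $x\circ x=x\ast x$;
\item[(B2)] the maps $x\mapsto x\circ y$, $x\mapsto x\ast y$ and $(x,y)\mapsto(x',y')$ are bijective;
\item[(B3)] $(z\circ y)\circ x'=(z\circ x)\circ y'$, \ $(z\ast y)\ast x'=(z\ast x)\ast y'$, \ $(z\circ y)\ast x'=(z\ast x)\circ y'$.
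\end{itemize}
At a crossing, one quadrant lies to the right of both strands. In a \emph{coloring}, if the lower and the upper semiarcs bounding this quadrant have colors $x$ and $y$, then the opposite semiarcs have colors $x'$ and $y'$. The \emph{fundamental biquandle} $FB(D)$ is defined by the property that its homomorphisms to $B$ are the colorings of $D$ by $B$.

\begin{definition}
A \emph{triad} $(G,U,O)$ is a group with two subgroups. It is \emph{factorized} if $G=UO$ and $U\cap O=1$. A \emph{factorized quandle} consists of a factorized triad, a right $G$-set $Q$, and a map $\varepsilon\colon Q\to G$ such that
\[
\varepsilon(xg)=g^{-1}\varepsilon(x)g,\qquad x\varepsilon(x)=x.
\]
A morphism consists of a homomorphism of triads and an equivariant map commuting with $\varepsilon$.
\end{definition}

The two identities say that $Q$ is an augmented quandle in the sense of Joyce~\cite{Joy}. Define $u_x\in U$ and $o_x\in O$ by $\varepsilon(x)=u_xo_x^{-1}$. The next two statements are a form of the constructions of~\cite{WX,LYZ,So}. We include proofs.

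\begin{lemma}\label{lem:toB}
The operations $x\circ y=xu_y$ and $y\ast x=yo_x$ make $Q$ a biquandle, and
\begin{equation}\label{eq:R}
u_yu_{x'}=u_xu_{y'},\qquad o_yo_{x'}=o_xo_{y'},\qquad u_yo_{x'}=o_xu_{y'}.
\end{equation}
\end{lemma}

\begin{proof}
Write $o_x^{-1}u_y=uo^{-1}$ with $u\in U$, $o\in O$. Then
\[
\varepsilon(x')=(u_y^{-1}u_xu)\,o^{-1},\qquad \varepsilon(y')=u\,(o_x^{-1}o_yo)^{-1}.
\]
Uniqueness of factorization gives~\eqref{eq:R}, which implies (B3). Axiom (B1) is the identity $x\varepsilon(x)=x$.

It remains to invert $(x,y)\mapsto(x',y')$. Given $a,b\in Q$, write $u_bo_a^{-1}=o^{-1}u$ with $o\in O$, $u\in U$. By the last relation of~\eqref{eq:R}, the only possible preimage of $(a,b)$ is $x=au^{-1}$, $y=bo^{-1}$. For these elements
\[
\varepsilon(x)=(uu_au_b^{-1})\,o^{-1},\qquad \varepsilon(y)=u\,(o_ao_b^{-1}o^{-1}).
\]
So $o_x=o$ and $u_y=u$, and $(x,y)$ is indeed a preimage.
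\end{proof}

For a biquandle $B$, let $G(B)$ be the group with generators $u_x,o_x$, $x\in B$, and relations~\eqref{eq:R}. Let $U$ be generated by the $u_x$, and $O$ by the $o_x$. By (B2) and (B3), the group acts on $B$ by $xu_y=x\circ y$ and $xo_y=x\ast y$. Put $\varepsilon(x)=u_xo_x^{-1}$.

\begin{proposition}\label{prop:adj}
The pair $(B,G(B))$ is a factorized quandle whose biquandle is $B$. Every biquandle homomorphism from $B$ to a factorized quandle extends uniquely to a morphism of factorized quandles.
\end{proposition}

\begin{proof}
The relations~\eqref{eq:R} give $\varepsilon(x')=u_y^{-1}\varepsilon(x)u_y$ and $\varepsilon(y')=o_x^{-1}\varepsilon(y)o_x$. Axiom (B1) gives $x\varepsilon(x)=x$. We must show that the triad is factorized.

Let $\Gamma$ be the group given by the third family of relations alone. By (B2), the vertex link of its presentation complex is a complete bipartite graph. So the universal cover of this square complex is a product of two trees~\cite{Wi}. Hence $\Gamma=\Gamma_u\Gamma_o$ and $\Gamma_u\cap\Gamma_o=1$, where $\Gamma_u$ and $\Gamma_o$ are generated by the $u_x$ and the $o_x$. In $\Gamma$ we have
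\begin{align*}
o_z^{-1}u_yu_{x'}&=u_{y\ast z}\,u_{x'\ast(z\circ y)}\,o^{-1}_{(z\circ y)\circ x'},\\
o_z^{-1}u_xu_{y'}&=u_{x\ast z}\,u_{y'\ast(z\circ x)}\,o^{-1}_{(z\circ x)\circ y'}.
\end{align*}
Put $r(x,y)=u_yu_{x'}(u_xu_{y'})^{-1}$. By (B3), these equalities give
\[
o_z^{-1}r(x,y)o_z=r(x\ast z,y\ast z).
\]
So $\Gamma_o$ permutes these relators, and their normal closure $N_u$ in $\Gamma$ lies in $\Gamma_u$. Symmetrically, the normal closure $N_o$ of the second family lies in $\Gamma_o$. It follows that $G(B)=\Gamma/N_uN_o$ is factorized.

A homomorphism $f$ extends by $u_x\mapsto u_{f(x)}$, $o_x\mapsto o_{f(x)}$, according to Lemma~\ref{lem:toB}. Uniqueness of factorization forces these values.
\end{proof}

\subsection{Free factorization}

Call a triad \emph{separated} if $U\cap g^{-1}Og=1$ for all $g\in G$.

\begin{lemma}\label{lem:free}
A countable separated triad $(G,U,O)$ embeds in a factorized triad $(\hat G,\hat U,\hat O)$ such that:
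\begin{enumerate}
\item every homomorphism from $(G,U,O)$ to a factorized triad extends uniquely to $(\hat G,\hat U,\hat O)$;
\item $\hat G=G*\Phi$ for a free group $\Phi$;
\item there is a retraction $\hat G\to G$ taking $\hat U$ to $U$, and another one taking $\hat O$ to $O$. In particular, $\hat U\cap G=U$ and $\hat O\cap G=O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g\notin UO$ and put
\[
G'=G*\langle t\rangle,\qquad s=t^{-1}g,\qquad U'=U*\langle t\rangle,\qquad O'=O*\langle s\rangle.
\]
Then $g=ts\in U'O'$. A homomorphism to a factorized triad extends uniquely to $G'$, since $t$ and $s$ must go to the two factors of the image of $g$. Retractions are given by $t\mapsto1$ and by $s\mapsto1$.

We claim that the new triad is separated. Let $a\in U'$ and $b\in O'$ be nontrivial and conjugate in $G'$. We can assume that they are cyclically reduced in $U'$ and $O'$. If one of them lies in $G$, then so does the other, and they are conjugate in $G$. This is impossible. So
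\[
a=t^{\pm1}u_1\cdots t^{\pm1}u_n,\qquad b=s^{\pm1}o_1\cdots s^{\pm1}o_m,
\]
where $u_i\in U$, $o_i\in O$, and a coefficient standing cyclically between mutually inverse letters is nontrivial. Substitute $s=t^{-1}g$ in $b$. The cyclic subwords
\[
s\,o\,s,\qquad s^{-1}o\,s^{-1},\qquad s\,o\,s^{-1},\qquad s^{-1}o\,s
\]
give the coefficients $go$, $og^{-1}$, $gog^{-1}$, $o$ between consecutive letters $t^{\pm1}$. In the last two cases $o\ne1$, so the word stays cyclically reduced. By the conjugacy theorem for free products, it is a cyclic permutation of $a$. Hence all these coefficients lie in $U$. In the first two cases this gives $g\in UO$. In the last two it contradicts separation. The claim follows.

Repeat the construction countably many times, in such an order that every element eventually lies in the product of the two subgroups. The union has the required properties.
\end{proof}

\subsection{The fundamental biquandle}

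Let $X=(W,L)$ have a diagram $D$. Let $M$ be the exterior of $L$, and $T=\partial N(L)$. Orient the meridians so that they pass below the link from right to left.

\begin{definition}
A \emph{flat structure} on $X$ with values in a factorized quandle consists of a homomorphism $\omega$ from the fundamental groupoid of $M$ to $G$, and a function $q\colon T\to Q$, such that:
\begin{itemize}
\item $\omega$ takes paths in the bottom to $U$, and paths in the top to $O$;
\item $q(\alpha(1))=q(\alpha(0))\,\omega(\alpha)$ for every path $\alpha$ in $T$;
\item $\omega(m)=\varepsilon(q(p))$ for the meridian $m$ based at $p\in T$.
\end{itemize}
A \emph{gauge} is a function $k\colon M\to G$ taking the bottom to $U$ and the top to $O$. It replaces $\omega(\alpha)$ with $k(\alpha(0))^{-1}\omega(\alpha)k(\alpha(1))$, and $q$ with $qk$. No continuity is required of $q$ or $k$.
\end{definition}

\begin{lemma}\label{lem:flat}
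The gauge classes of flat structures correspond bijectively to the colorings of $D$ by the biquandle $Q$.
\end{lemma}

\begin{proof}
Consider a vertical segment over a point of a region. By factorization, there is a unique gauge on it which makes $\omega$ trivial on all its subpaths. Apply these gauges. The bottom and top copies of a path in a region now have the same value, which lies in $U\cap O=1$. So $\omega$ is trivial over each region.

Color each semiarc by the value $x$ of $q$ where its tube touches the thickened region on the right. By the meridian condition, the paths crossing the semiarc from right to left below it and above it have values $u_x$ and $o_x$. At a crossing, the right side of the lower strand passes below the semiarc colored $y$, so $x$ turns into $xu_y$. Likewise $y$ turns into $yo_x$. We get a coloring.

Conversely, up to homotopy $M$ is built from the thickened regions by attaching two strips along each semiarc and three discs at each crossing. The discs lie below both strands, above both, and between them. Given a coloring, assign $u_x$ and $o_x$ to the strips. The three discs impose exactly the relations~\eqref{eq:R}. The coloring rule and the identity $x\varepsilon(x)=x$ allow us to extend the colors to a function $q$. This determines a flat structure up to gauge.
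\end{proof}

Flat structures pull back along regular embeddings, and isotopic embeddings give gauge equivalent pullbacks. Pullback along $j\times\id$ does not change the coloring. An isotopy supported over a disc does not change the colors outside it. By Propositions~\ref{prop:cat} and~\ref{prop:adj}, the colorings by any biquandle, with their usual bijections, thus form a functor on $\V$.

Now let $X$ be minimal. Let $X_i$ be its connected components, with surfaces $F_i$ and exteriors $M_i$. As the base point of $M_i$ use a vertical segment from the bottom to the top. Put $G_i=\pi_1(M_i)$, and let $U_i,O_i\subset G_i$ be the groups of the bottom and the top. Taking free products over $i$, we get a triad $(G_X,U_X,O_X)$. For the $j$-th component of $L$, choose a peripheral subgroup $P_j$ in the corresponding $G_i$, with meridian $m_j$.

Put $E_i=M_i$ if $F_i$ has positive genus. If $F_i$ is a sphere, let $E_i$ be the link exterior in $S^3$ obtained by filling the two boundary spheres of $M_i$. In both cases $\pi_1(E_i)=G_i$.

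We use three classical theorems. In them, $E$ and $E'$ are connected irreducible $3$-manifolds, other than balls, with nonempty incompressible boundary.
\begin{itemize}
\item[(F3)] If essential loops in two different components of $\partial E$ are freely homotopic, then an embedded incompressible annulus joins these components. Indeed, the homotopy deforms into a component of the characteristic submanifold~\cite{JS,Jo}. This is an $I$-bundle or a Seifert space meeting both boundary components, so it contains such an annulus.
\item[(F4)] Suppose that a map $(E,\partial E)\to(E',\partial E')$ induces an isomorphism of fundamental groups and sends different boundary components to different ones. Then it is homotopic, as a map of pairs, to a diffeomorphism, which may reverse orientation~\cite[Theorem 6.1]{W}.
\item[(F5)] An orientation-preserving diffeomorphism of $E$ which is homotopic to the identity is isotopic to it~\cite[Theorem 7.1]{W}.
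\end{itemize}

\begin{lemma}\label{lem:ext}
Each $E_i$ is irreducible. Its boundary is incompressible unless $X_i$ is the unknot in the thickened sphere. The triad $(G_X,U_X,O_X)$ is separated.
\end{lemma}

\begin{proof}
An essential sphere in $E_i$ bounds a ball in $F_i\times I$, or in $S^3$. The ball contains a part of the link, and in $S^3$ it is a proper part. After shrinking the ball, we get a diagram in which this part lies in a disc disjoint from the rest. So either $X_i$ is split, or it is classical while $F_i$ has positive genus. Both contradict minimality.

The bottom and the top are $\pi_1$-injective. An irreducible manifold with a compressible boundary torus is a solid torus. This proves the second statement.

For a sphere $F_i$ we have $U_i=O_i=1$. For positive genus, $M_i$ has no spanning annulus because $X$ is an irreducible object. So $(G_i,U_i,O_i)$ is separated by (F3). Finally, suppose that cyclically reduced nontrivial elements of $U_X$ and $O_X$ are conjugate. Then either they are conjugate in one factor, or they have the same syllables in cyclic order. Both are impossible.
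\end{proof}

Let $(\hat G,\hat U,\hat O)$ be the triad obtained from $(G_X,U_X,O_X)$ by Lemma~\ref{lem:free}. Define a factorized quandle by
\[
\hat Q=\bigsqcup_j P_j\backslash\hat G,\qquad \varepsilon(P_jg)=g^{-1}m_jg .
\]

\begin{theorem}\label{thm:biquandle}
Let $B$ be the fundamental biquandle of a virtual link with minimal representative $X$. Then $(B,G(B))\cong(\hat Q,\hat G)$ as factorized quandles. In particular, $B\cong\hat Q$ as a biquandle, and $G(B)$ is the free product of $G_X$ and a free group.
\end{theorem}

\begin{proof}
Fix a factorized quandle $(Q,G)$. By Proposition~\ref{prop:adj} and Lemma~\ref{lem:flat}, the morphisms $(B,G(B))\to(Q,G)$ are the gauge classes of flat structures on $X$.

Normalize the gauge on the base segments as in Lemma~\ref{lem:flat}. A gauge class is then the same as a homomorphism of triads $\rho\colon G_X\to G$, together with elements $x_j\in Q$ such that $x_j$ is fixed by $\rho(P_j)$ and $\varepsilon(x_j)=\rho(m_j)$. By Lemma~\ref{lem:free}, these data are the morphisms $(\hat Q,\hat G)\to(Q,G)$. All the bijections are natural in $(Q,G)$, so the two objects are isomorphic.
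\end{proof}

\begin{corollary}
For a connected minimal $X$, the set of homotopy classes of semiarc probes defined in~\cite[Section 10]{N} embeds in the fundamental biquandle.
\end{corollary}

\begin{proof}
Such a class is a pair of paths from a point of $T$ to the bottom and to the top. So the set of classes is $\bigsqcup_jP_j\backslash(G_X/U_X\times G_X/O_X)$. Send $(aU_X,bO_X)$ to $P_jk$, where $k$ is the unique element of $a\hat U\cap b\hat O$. For a vertical probe this is the color of its semiarc. The map is injective because $\hat U\cap G_X=U_X$ and $\hat O\cap G_X=O_X$.
\end{proof}

The \emph{reversed mirror image} $X^\dagger$ is obtained from $X$ by reversing the orientations of both $F$ and $L$, and keeping the top and the bottom.

\begin{theorem}\label{thm:complete}
Let $X,X'$ be minimal representatives of two virtual links. Their fundamental biquandles are isomorphic if and only if the components can be numbered so that each $X_i'$ is equivalent to $X_i$ or to $X_i^\dagger$.
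\end{theorem}

\begin{proof}
Passing to $X_i^\dagger$ preserves the right sides of semiarcs, and hence the coloring rules. This proves sufficiency.

Suppose that the biquandles are isomorphic. By Theorem~\ref{thm:biquandle}, there is an isomorphism of triads $\theta\colon\hat G\to\hat G'$ and a compatible bijection $\hat Q\to\hat Q'$. The orbits correspond to link components. So, after renumbering, $\theta$ takes each pair $(P_j,m_j)$ to a conjugate of $(P'_j,m'_j)$. By Lemma~\ref{lem:ext}, $P_j$ is cyclic exactly for the unknot summands. Hence $X$ and $X'$ have equally many of them.

Every other $G_i$ is noncyclic and freely indecomposable, by Lemma~\ref{lem:ext}. By the Kurosh theorem, these groups represent the conjugacy classes of maximal subgroups of $\hat G=G_X*\Phi$ with these two properties. After renumbering, $\theta$ followed by a suitable conjugation therefore gives an isomorphism $\theta_i\colon G_i\to G_i'$.

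Free factors are malnormal, and conjugates of different factors meet trivially. So if $P_j\subset G_i$, then $P'_j\subset G'_i$, and $\theta_i(P_j,m_j)$ is conjugate to $(P_j',m_j')$ inside $G_i'$. The group $\theta_i(U_i)$ lies in a conjugate of $\hat U'$. Apply the retraction of Lemma~\ref{lem:free} followed by the projection to $G_i'$. It shows that $\theta_i(U_i)$ is conjugate into $U_i'$ inside $G_i'$. The same holds for $O_i$, and for $\theta_i^{-1}$. In particular, $F_i$ is a sphere if and only if $F_i'$ is.

The manifold $E_i'$ is aspherical. So $\theta_i$ is induced by a map $E_i\to E_i'$ which sends each boundary component to the corresponding one, and each $m_j$ to $m'_j$. By (F4) we can take it to be a diffeomorphism. It extends over the tubular neighborhoods of the links. If it preserves the ambient orientation, it preserves that of the link, since it preserves oriented meridians. Then $X_i'$ is equivalent to $X_i$. Otherwise it reverses both orientations, and $X'_i$ is equivalent to $X_i^\dagger$.
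\end{proof}

\section{Motion group}\label{sec:motion}

\begin{theorem}\label{thm:motion}
Let $X$ be the minimal representative of a virtual link. The homomorphism $\Mod(X)\to\Aut_\V(X)$ is injective. It is surjective if and only if the link is admissible.
\end{theorem}

\begin{proof}
1. Let a diffeomorphism $\phi$ be trivial in $\V$. It preserves each link component, so by deletion we can assume that $X$ is connected. We can also assume that $\phi$ preserves $N(L)$. Let $(\omega,q)$ be the flat structure corresponding to the identity of $(\hat Q,\hat G)$. Colorings form a functor on $\V$, so there is a gauge $k$ such that
\begin{equation}\label{eq:gauge}
\omega(\phi\alpha)=k(\alpha(0))^{-1}\omega(\alpha)k(\alpha(1))
\end{equation}
for all paths $\alpha$. Hence $\phi$ acts on $G_X$ as conjugation by an element of $\hat G$. Applying a retraction $\hat G\to G_X$, we see that this automorphism is inner.

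If the surface has positive genus, then $M$ is aspherical, so $\phi|_M$ is homotopic to the identity. By (F5) it is isotopic to the identity. A mapping class of $(W,L)$ is determined by its restriction to the exterior. So $\phi$ is trivial in $\Mod(X)$.

2. Let the surface be a sphere. Collapse the bottom and the top to points $p_0,p_1\in S^3$. Since $\mathrm{Diff}(S^2)\simeq SO(3)$, we have $\Mod(X)=\pi_0\mathrm{Diff}(S^3,L,p_0,p_1)$. Evaluation at these two points gives an exact sequence
\begin{equation}\label{eq:birman}
\pi_1\mathrm{Diff}(S^3,L)\to G_X\times G_X\to\Mod(X)\to\pi_0\mathrm{Diff}(S^3,L).
\end{equation}
The image of $\phi$ in the last group is trivial. This follows from (F5), except for the unknot, where that group is itself trivial. So we can assume that $\phi$ slides $p_0$ and $p_1$ along two loops. Take a point $p$ of the base segment outside the support of the slides, and let $\alpha_i$ be the part of the segment from $p$ to $p_i$. Then $\phi$ acts trivially on $\pi_1(M,p)$, and $\phi\alpha_i\simeq g_i\alpha_i$, where $g_0,g_1\in G_X$ are the classes of the two loops.

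By~\eqref{eq:gauge}, the element $z=k(p)^{-1}$ centralizes the nontrivial free factor $G_X$. So it lies in the center of $G_X$. Applied to $\alpha_0$ and $\alpha_1$, the same equation gives $g_0\in z\hat U$ and $g_1\in z\hat O$. Here $\hat U\cap G_X=\hat O\cap G_X=1$, hence $g_0=g_1=z$.

A nontrivial central element of the group of an irreducible link exterior is the class of an orbit of a circle action~\cite{W2}. The action can be made linear on the boundary tori, and then it extends to $(S^3,L)$. So $(z,z)$ lies in the image of the first map in~\eqref{eq:birman}, and $\phi$ is trivial.

3. For admissible links, surjectivity is Proposition~\ref{prop:min}. Otherwise $X$ has a diagram $C\sqcup D'$, where $C$ lies on a sphere component and $D'$ is nonempty. Embed a neighborhood of $C$ in a small disc beside a semiarc of $D'$. Slide it under this semiarc, and return it to its sphere. We get a loop $\lambda\in\Aut_\V(X)$.

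Consider the Fox $3$-coloring equal to $0$ on $C$ and to $1$ on $D'$. The loop $\lambda$ changes the color of $C$ to $2$. On the other hand, a diffeomorphism of $X$ is a diffeomorphism of the surface followed by moves within its components. It takes our coloring to one which uses only $0$ and $1$. So $\lambda\notin\Mod(X)$.
\end{proof}

\begin{example}
Suppose that $X$ is connected, has positive genus, and its exterior contains no essential tori or annuli. Then $\Mod(X)$ is finite~\cite{Jo}. So the monodromy of every $h$-coinvariant of this virtual link is finite.
\end{example}

\section{Elements}\label{sec:elements}

Let $X$ be the minimal representative of a virtual link. Denote by $\Min_\F(X)$ the set of diffeomorphism classes of minimal decorated links $Z$ such that $|Z|$ is equivalent to $X$. The link $|Z|$ need not be minimal, because the probe can obstruct destabilization.

Suppose that $X$ is admissible. For each $Z\in\Min_\F(X)$, forget the probe and choose a descent $d\colon|Z|\to X$. By Theorem~\ref{thm:motion}, each $\phi\in\Mod(Z)$ induces a unique mapping class $\delta_Z(\phi)=d\,|\phi|\,d^{-1}$ of $X$. The homomorphism
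\[
\delta_Z\colon\Mod(Z)\to\Mod(X)
\]
does not depend on $d$ up to conjugation.

\begin{theorem}\label{thm:main}
Let $\F$ be $\mathcal A$, $\mathcal{SA}$, $\mathcal C$ or $\mathcal{MC}$, and let $X$ be the minimal representative of a virtual link.
\begin{enumerate}
\item The universal invariant of $\F$ on the diagrams of this virtual link is $\Min_\F(X)$. Its value on an element $x$ is the minimal form of the link decorated with $\gamma_x$.
\item The map $\mathscr F(X)\to\mathscr F^v(X)$ is injective. Thus two elements of a minimal diagram get equal labels from all $h$-coinvariants on $\V$ if and only if their probes are isotopic.
\item If the link is admissible, then the universal $h$-coinvariant is the $\Mod(X)$-set
\[
\mathscr F^v(X)\cong\bigsqcup_{Z\in\Min_\F(X)}\Mod(X)/\delta_Z(\Mod(Z)).
\]
The summands with $|Z|\cong X$ form the subset $\mathscr F(X)$.
\end{enumerate}
\end{theorem}

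\begin{proof}
1. This follows from Propositions~\ref{prop:formal} and~\ref{prop:min}.

2. Suppose that $\gamma$ and $\gamma'$ have the same image. Then there is a morphism $w\colon(X,\gamma)\to(X,\gamma')$ in $\V_\F$ with $|w|=\id$. The two probes meet the same link components, so by deletion we can assume that $X$ is connected. Both decorated links are then minimal and admissible. By Proposition~\ref{prop:min}, $w$ is given by a diffeomorphism $\phi$ with $\phi(\gamma)=\gamma'$. By Theorem~\ref{thm:motion}, $\phi$ is isotopic to the identity through diffeomorphisms of $(W,L)$. So the probes are isotopic.

3. Every class in $\mathscr F^v(X)$ has a representative $(Z,f)$ with $Z$ minimal, and $Z$ is unique up to diffeomorphism. Fix $Z$ and the descent $d$. By Theorem~\ref{thm:motion}, $f=\mu d$ for a unique $\mu\in\Mod(X)$. By Proposition~\ref{prop:min}, every automorphism of $Z$ in $\V_\F$ comes from $\Mod(Z)$. Hence $(Z,\mu d)\sim(Z,\mu'd)$ exactly when $\mu=\mu'\delta_Z(\phi)$ for some $\phi\in\Mod(Z)$. This gives the formula.

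For $Z=(X,\gamma)$ and $d=\id$, the image of $\delta_Z$ is the stabilizer of the isotopy class of $\gamma$. So this summand is the orbit of $\gamma$ in $\mathscr F(X)$.
\end{proof}

\begin{remark}
Statement 3 says that each value of the universal invariant corresponds to a single $\Mod(X)$-orbit. This is false for the arcs of every non-admissible link. Take an arc $a$ of $C$ and the loop $\lambda$ from the proof of Theorem~\ref{thm:motion}. The elements $a$ and $\lambda^{-1}a$ of $\mathscr A^v(X)$ have the same invariant. The Fox coloring used there gives the color $2$ to $\lambda^{-1}a$, and the color $0$ or $1$ to every element of the orbit $\Mod(X)a$.
\end{remark}

\begin{example}
Cutting a knot at a semiarc identifies $\Min_{\mathcal{SA}}(X)$ with the set of long virtual knots whose closure is $X$. For the unknot, only one summand has genus zero~\cite[Section 5]{N}. The halves of the Kishino knot are nontrivial long knots with trivial closure~\cite{FIKM}. They give summands outside $\mathscr{SA}(X)$.
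\end{example}

\section{Further directions}

\begin{itemize}
\item Classical split summands. For non-admissible links we have found the universal invariant and the biquandle. Their universal $h$-coinvariant is described only by Proposition~\ref{prop:formal}. An explicit description needs a presentation of the motion group which includes the loops $\lambda$.
\item Traits and parities. Trait probes are considered up to homotopy, and we have not treated them. A version of Lemma~\ref{lem:descent} for them would describe the universal index of a virtual knot.
\item Finite colorings. In view of Theorem~\ref{thm:complete}, one can ask whether colorings by finite biquandles already distinguish virtual knots up to the reversed mirror image.
\end{itemize}

\end{document}
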